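# Soliton Josephson Oscillations in Immiscible Bose-Bose Mixtures far from the Manakov Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark-bright soliton oscillates when a constant force acts on its bright component. The existing theory assumes adiabatic motion, together with nearly equal interaction strengths or an ansatz for the profile. We prove the effect from the coupled Gross-Pitaevskii equations, for a number of periods that diverges as the force vanishes. Close to the demixing transition it occurs for every value of the rescaled soliton size if and only if $g_{22}/g_{11}\ge 0.374\ldots$, with a generally nonsinusoidal current that we obtain by quadratures. For large spin domains it occurs in every immiscible mixture, and we determine the critical current.

---

In one dimension, a localized excitation can move back and forth under a steady force without any lattice. This was predicted for solitons in easy-axis ferromagnets [1], for impurities in quantum liquids [2], and for spin solitons in binary condensates [3]. Bresolin *et al.* [4] explained the effect in condensates by viewing the minority component as a moving Josephson barrier. They worked near the Manakov point $g_{11}=g_{12}=g_{22}$, where the mixture obeys the Landau-Lifshitz equation (LLE). Assuming adiabaticity, they found a sinusoidal current of period $2\pi\hbar n_0/F$, where $n_0$ is the background density and $F$ the total force. Their simulations led them to expect oscillations for general couplings. The oscillations have since been observed near the Manakov point [5].

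Away from that point, skewed current-phase relations have been obtained from a variational ansatz [6], and dark-bright solitons have been constructed by constrained minimization [7]. Adiabatic motion has been proved for bright solitons [8] and, recently, for one-component gray solitons [9]. These results do not cover a Josephson cycle, which requires a closed family of stable solitons along which the majority component undergoes a phase slip.

In this Letter we first prove an adiabatic theorem that remains valid through the phase slip. We then construct the required families in two regimes: close to the demixing transition, without assuming $g_{22}\simeq g_{11}$, and for large domains at arbitrary immiscible couplings. The proofs are in the Supplemental Material.

We consider a mixture of atoms of mass $m$ on the infinite line. Lengths are measured in units of $\hbar/\sqrt{2mg_{11}n_0}$, times in $\hbar/g_{11}n_0$, densities in $n_0$, and momenta in $\hbar n_0$. With a force $f(t)$ on each minority atom, the Gross-Pitaevskii equations are

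$$
i\partial_t\psi_1=-\psi_1''+W_1\psi_1,\qquad i\partial_t\psi_2=-\psi_2''+(W_2-fx)\psi_2 . \tag{1}
$$

Here $n_i=|\psi_i|^2$, $W_i=\partial W/\partial n_i$, and

$$
W=\tfrac12(n_1+bn_2-1)^2+\epsilon\,n_1n_2,\qquad b=\sqrt{\frac{g_{22}}{g_{11}}},\qquad \epsilon=\frac{g_{12}-\sqrt{g_{11}g_{22}}}{g_{11}} . \tag{2}
$$

At infinity $(n_1,n_2)\to(1,0)$. The mixture is immiscible for $\epsilon>0$, and the Manakov point is $b=1$, $\epsilon=0$.

We describe the spinor $\Psi=(\psi_1,\psi_2)^T$ by $q=(\mathbf s,j)$, where $\mathbf s=\Psi^\dagger\boldsymbol\sigma\Psi$ and $j=\mathrm{Im}\,\Psi^\dagger\Psi'$. These variables are regular whenever the total density $n=|\mathbf s|$ is positive, even if $\psi_1$ has a node. A perturbation $h=(\delta\mathbf s,\delta j)$ has the energy norm

$$\|h\|^2=\int\big(|\delta\mathbf s|^2+|\delta\mathbf s'|^2+\delta j^2\big)\,dx .$$

Gradients and orthogonality refer to the $L^2$ product $\langle\cdot,\cdot\rangle$. The energy, minority number and momentum are

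$$
E=\int\Big[\frac{|\mathbf s'|^2/4+j^2}{n}+W\Big]dx,\qquad N=\int n_2\,dx,\qquad P=\int j\,dx+\Delta\phi_1 . \tag{3}
$$

The phase drop $\Delta\phi_1=\arg\psi_1(-\infty)-\arg\psi_1(+\infty)$, and hence $P$, is defined modulo $2\pi$. All three quantities are invariant under translations and under spin rotations about $\mathbf e_3$. The generators of these symmetries are $q'$ and $\mathcal Rq=(\mathbf e_3\times\mathbf s,0)$.

A soliton of velocity $v$ is a critical point of $S=E-vP-\mu N$. We call it *stable* if the Hessian $L$ of $S$ satisfies $\langle Lh,h\rangle\ge c\|h\|^2$, with $c>0$, for all $h$ orthogonal to $\nabla N$, $\nabla P$, $q'$ and $\mathcal Rq$. This is the usual energetic criterion [10].

A *stable branch* is a smooth family $q_P$ of stable solitons with a common $N>0$, indexed by their momentum in a compact interval. A *stable cycle* is such a family defined for all $P$, with $q_{P+2\pi}=q_P$. In both cases $v(P)=dE_{\rm sol}/dP$, where $E_{\rm sol}(P)=E(q_P)$. We follow the motion through the position $X=N^{-1}\int xn_2\,dx$.

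**Theorem 1.** *For each stable branch or cycle there are constants $c,C>0$ with the following property. Let $|f|\le f_0$ and $|\dot f|\le f_0^2$. Let $q(0)$ differ from the background by a Schwartz function, have number $N$ and momentum $P_0$, and satisfy $\|q(0)-q_{P_0}\|\le d$. Set*

$$P(t)=P_0+N\int_0^tf\,dt',\qquad \Delta(t)=(d^2+f_0)\,e^{Cf_0t}.$$

*As long as $\Delta\le c$ and $P(t)$ stays on the branch, $q(t)$ lies within $C\sqrt\Delta$ of a translated and rotated copy of $q_{P(t)}$, and*

$$
\Big|X(t)-X(0)-\int_0^tv(P(t'))\,dt'\Big|\le \frac{C\Delta(t)}{f_0}. \tag{4}
$$

For a constant force $f=f_0$ this gives

$$
X(t)-X(0)=\frac{E_{\rm sol}(P_0+Nft)-E_{\rm sol}(P_0)+O(\Delta)}{Nf}. \tag{5}
$$

On a cycle, the leading term has period $\mathcal T=2\pi/Nf$, which is $2\pi\hbar n_0/F$ in physical units. For $d=0$ the amplitude is of order $1/f$, while the error is of order one over any fixed number of periods. The relative error stays small for a number of periods proportional to $\ln(1/f)$. An imperfect initial profile adds only $O(d^2)$ to the relative error over a fixed number of periods.

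In the frame of a soliton, the majority current is $I=-v(P)$ at every point. Thus $v(P)$ also gives the waveform of the Josephson current.

It remains to find stable cycles. For $\epsilon\to0$ the quantity frozen by the interactions is $n_1+bn_2$, as in static problems near the transition [11]. It is the total density only if $b=1$. For $0\le r<1$ and $\tau\ge0$, not both zero, define

$$
D(y)=b+(1-b)y,\qquad \mathcal F(y)=\sqrt{\frac{D(y)}{(y-r)(y+\tau)}},
$$

$$
k=\sqrt{\frac{r\tau}{b}},\qquad \nu=\frac1b\int_r^1\mathcal F\,dy,\qquad P=\frac kb\int_r^1\frac{\mathcal FD}{y}\,dy , \tag{6}
$$

where $P$ is defined at $r=0$ by its limit. At fixed $\nu$ these equations give $k(P)$ parametrically. Let $b_c\simeq0.612$ be the unique root in $(0,1)$ of

$$
\sqrt{1-b}\;\mathrm{artanh}\sqrt{1-b}=1-\frac1{3b}. \tag{7}
$$

**Theorem 2.** *(a) Let $b\ge b_c$ and $\nu>0$. For all sufficiently small $\epsilon>0$, Eq. (1) has a stable cycle with $N=\nu/\sqrt\epsilon$ and*

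$$
v(P)=2\sqrt\epsilon\,[\,k(P)+O(\epsilon)\,], \tag{8}
$$

*where $k$ is odd, $2\pi$-periodic, and given on $[0,\pi]$ by Eq. (6).*

*(b) Let $0<b<b_c$ and let $\nu$ be sufficiently small. There is a $P_1>\pi$ such that, for all sufficiently small $\epsilon>0$, a stable branch starts from a soliton at rest and covers $0\le P\le P_1$. It obeys Eqs. (6) and (8), with $k>0$ on $(0,P_1]$, and it is not part of a stable cycle.*

The threshold $g_{22}/g_{11}=b_c^2\simeq0.374$ is therefore sharp. In case (b), Theorem 1 shows that a weakly driven soliton released from rest is still advancing after $\mathcal T/2$, when a Josephson oscillation would have turned it back.

For $b=1$, Eq. (6) gives

$$\sinh^2\frac\nu2=\frac{1-r}{r+\tau},\qquad \tan^2\frac P2=\frac{\tau(1-r)}{r(1+\tau)} .$$

Hence $k=\sin P/\sinh\nu$. This is the law of Refs. [1,4], which now follows from Eq. (1) with controlled errors.

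For $b\ne1$ both Josephson relations of Ref. [4] change. The phase drop becomes $\Delta\phi_1=P-(1-b)\nu k$, which is not linear in time. The extra term is the momentum of the excess mass of the domain. It acts as a series inductance, as for a heavy impurity [2,12]. The waveform is also skewed. For $b\ge b_c$,

$$
\lim_{\nu\to0}\Big|\frac{k'(0)}{k'(\pi)}\Big|=\frac2{K}-3(1-b),\qquad K=\int_0^1\sqrt{D(y)/y}\,dy . \tag{9}
$$

A sinusoid would give 1. Since $K$ lies between $2$ and $2\sqrt b$, the limit equals 1 only at $b=1$. It vanishes at $b_c$.

We now allow any $b,\epsilon>0$. The mixture has a positive, energy-minimizing domain wall $(\psi_1,\psi_2)=(u(y),w(y))$, which joins $(0,b^{-1/2})$ at $-\infty$ to $(1,0)$ at $+\infty$ [13]. Fix its origin by $\int(w^2-b^{-1}\mathbb 1_{y<0})\,dy=0$. The tail of the majority component defines a constant $A>0$:

$$u(y)\sim Ae^{\kappa y}\quad(y\to-\infty),\qquad \kappa=\sqrt{\epsilon/b}.$$

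**Theorem 3.** *For every $b,\epsilon>0$ and all sufficiently large $N$, Eq. (1) has a stable cycle. For some $c>0$, uniformly in $P$,*

$$
v(P)=4\kappa A^2e^{-\kappa bN}\big[\sin P+O(e^{-cN})\big]. \tag{10}
$$

Thus large domains oscillate in every immiscible mixture, and their current is asymptotically sinusoidal, as anticipated in Ref. [4]. The critical current can nevertheless be far from the LLE value. For $g_{11}=g_{22}=g_{12}/3$ the wall is a translate of $u=1-w=[1+\tanh(y/\sqrt2)]/2$ [14], and our choice of origin gives $A=1/e$. The critical current is then $4\sqrt2\,e^{-2-\sqrt2N}$, smaller than the extrapolated LLE result by a factor $e^2\simeq7.4$.

These results are asymptotic. The force tends to zero at fixed couplings and size, and we have not evaluated how small $\epsilon$, or how large $N$, must be. Intermediate sizes far from the transition remain open, as does the fate of the soliton at the end of the branch in Theorem 2(b). The skewness (9) and the threshold (7) depend only on $g_{22}/g_{11}$, which makes them natural targets for mixtures with tunable interactions.

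---

# Supplemental Material

The positive constants $c$ and $C$ may change from line to line.

## I. Motion under a weak force

We prove Theorem 1 by controlling the energy in excess of $E_{\rm sol}$, in the spirit of Ref. [8]. The square-root error and the logarithmic time range match those found for gray solitons in Ref. [9].

### Hamiltonian form

The potential in Eq. (1) can be removed by a time-dependent gauge transformation. The usual contraction argument then gives a smooth solution, differing from its initial value by a Schwartz function, for as long as it remains bounded. The estimates below supply this bound.

Differentiating $\Psi\Psi^\dagger=(n+\mathbf s\cdot\boldsymbol\sigma)/2$ gives

$$
n\Psi'=(\tfrac12\mathbf s'\cdot\boldsymbol\sigma+ij)\Psi . \tag{S1}
$$

This yields the energy in Eq. (3), and it determines $\Psi$ from $q$ up to a constant phase. With $\mathbf M=\mathbf s/n$, the momentum is $\int(1-1/n)j\,dx$ plus a Berry phase whose variation is $\frac12\int\mathbf M\cdot(\delta\mathbf M\times\mathbf M')\,dx$. Hence $E$, $N$ and, locally, $P$ are smooth in the energy norm when $n>0$.

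Equation (1) becomes

$$
\begin{aligned}
\partial_t\mathbf s&=-\Big[\frac{2j\mathbf s+\mathbf s'\times\mathbf s}{n}\Big]'+(W_1-W_2+fx)\,\mathbf e_3\times\mathbf s,\\
\partial_tj&=-\Big[\frac{|\mathbf s'|^2/2+2j^2}{n}-\frac{n''}2+n_1W_1+n_2W_2-W\Big]'+fn_2 .
\end{aligned}\tag{S2}
$$

For $f=0$ this is $\partial_tq=J(q)\nabla E$, where the antisymmetric operator $J$ acts on $\Gamma=(\boldsymbol\Gamma_s,\Gamma_j)$ by

$$
J(q)\Gamma=\big(2\boldsymbol\Gamma_s\times\mathbf s-(\Gamma_j\mathbf s)',\;-\mathbf s\cdot\boldsymbol\Gamma_s'-\Gamma_jj'-2\Gamma_j'j\big). \tag{S3}
$$

One has $J\nabla P=-q'$ and $J\nabla N=-\mathcal Rq$. The exact balance laws are

$$
\dot N=0,\qquad \dot P=Nf,\qquad \dot E=Nf\dot X,\qquad N\dot X=\int 2\,\mathrm{Im}(\bar\psi_2\psi_2')\,dx . \tag{S4}
$$

A soliton has $j=v(n-1)/2$, and $\mathbf s$ solves a second-order ordinary differential equation. Applying stability to distant test functions shows that the Hessian of $S$ at the uniform background is positive definite. The background is therefore a hyperbolic fixed point of this equation. By the stable manifold theorem with parameters, $q_P$ approaches it exponentially, together with all derivatives in $x$ and $P$.

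### Modulation

While the solution is close to the family, the implicit function theorem gives $z(t)$ and $\gamma(t)$ such that

$$
\tilde q:=e^{-\gamma\mathcal R}q(\cdot+z,t)=q_{P(t)}+h,\qquad \langle h,q_P'\rangle=\langle h,\mathcal Rq_P\rangle=0 .
$$

With $\omega=fz-\dot\gamma-\mu$, the equation of motion is

$$
\partial_t\tilde q=J(\tilde q)\nabla S(\tilde q)+(\dot z-v)\tilde q'+\omega\mathcal R\tilde q+f\,[\,x\mathcal R\tilde q+(0,\tilde n_2)\,]. \tag{S5}
$$

The force-free terms of Eq. (S2) are derivatives of expressions that are smooth in $\mathbf s$ and at most quadratic in $(\mathbf s',j)$. The remainders of these expressions after linearization are $O(\|h\|^2)$ in $L^1$. Since $\nabla S(q_P)=0$, a smooth, rapidly decaying test function $\Gamma$ satisfies

$$
\langle\Gamma,J(\tilde q)\nabla S(\tilde q)\rangle=-\langle J(q_P)\Gamma,Lh\rangle+O(\|h\|^2). \tag{S6}
$$

The constant depends on $\Gamma$ only through the suprema of $\Gamma$ and its first three derivatives. Differentiating the orthogonality conditions now gives

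$$
|\dot z-v|+|\omega|\le C(\|h\|+f_0). \tag{S7}
$$

The states $\tilde q$ and $q_P$ have the same $N$ and $P$, so $\langle\nabla N,h\rangle$ and $\langle\nabla P,h\rangle$ are $O(\|h\|^2)$. Stability then implies

$$
c\|h\|^2\le\mathcal E\le C\|h\|^2,\qquad \mathcal E:=E(q)-E_{\rm sol}(P)=S(\tilde q)-S(q_P). \tag{S8}
$$

By Eq. (S4),

$$
\dot{\mathcal E}=Nf\,(\dot X-v). \tag{S9}
$$

The direct bound $\dot X-v=O(\|h\|)$ is too weak to control a full period. We show that the linear part of $\dot X-v$ is essentially a time derivative.

### Removing the linear term

We first solve $J(q_P)\Gamma=\partial_Pq_P$, in three steps.

1. The component along $\mathbf M$ of the first entry of Eq. (S3) is $-(n\Gamma_j)'$. One integration gives $\Gamma_j$.
2. The transverse components give the part of $\boldsymbol\Gamma_s$ perpendicular to $\mathbf M$ algebraically. This part decays exponentially.
3. The second entry gives $\mathbf M\cdot\boldsymbol\Gamma_s$ by one more integration.

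Thus $\Gamma$ and $\partial_P\Gamma$ are bounded, while $\mathbf e_3\times\boldsymbol\Gamma_s$ and the $x$ derivatives of $\Gamma$ decay exponentially. The function $\Gamma$ itself need not decay, because the soliton couples to sound.

Let $\chi$ be smooth, compactly supported, and equal to 1 on $[-1,1]$. Set $\Gamma^0=\chi(f_0x)\Gamma$. Equation (S3) gives

$$
\|J(q_P)\Gamma^0-\partial_Pq_P\|\le C\sqrt{f_0}. \tag{S10}
$$

Define $B_1=\langle\Gamma^0,h\rangle$, so that $|B_1|\le C\|h\|/\sqrt{f_0}$. We compute $\dot B_1$ from Eq. (S5), term by term.

- Differentiating the soliton equation gives $L\partial_Pq_P=(\partial_Pv)\nabla P+(\partial_P\mu)\nabla N$. Hence $\langle\partial_Pq_P,Lh\rangle=O(\|h\|^2)$. By Eqs. (S6) and (S10), the first term contributes $O(\|h\|^2+\sqrt{f_0}\|h\|)$.
- Antisymmetry gives $\langle\Gamma^0,q_P'\rangle=\langle J\Gamma^0,\nabla P\rangle=1+O(\sqrt{f_0})$ and $\langle\Gamma^0,\mathcal Rq_P\rangle=\langle J\Gamma^0,\nabla N\rangle=O(\sqrt{f_0})$. Replacing $q_P$ by $\tilde q$ changes each by $O(\|h\|)$.
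- The force term and the term $\dot P\langle\Gamma^0,\partial_Pq_P\rangle$ are $O(f_0)$.
- The term $\dot P\langle\partial_P\Gamma^0,h\rangle$ is $O(\sqrt{f_0}\|h\|)$.

Together with Eq. (S7), these estimates give

$$\dot B_1=\dot z-v+O(\|h\|^2+f_0).$$

Next define $B_2=N^{-1}\int x\chi(\sqrt{f_0}\,x)\,\tilde n_2\,dx$. Far from the soliton, the minority density and current are quadratic in the transverse spin. Their $L^1$ norms on $|x|>f_0^{-1/2}$ are therefore $O(\|h\|^2+f_0)$. The continuity equation for $n_2$ gives

$$\dot B_2=\dot X-\dot z+O(\|h\|^2+f_0).$$

Also, $\tilde n_2\le C(e^{-c|x|}+|\delta\mathbf s|^2)$ implies $|B_2|\le C(1+\|h\|^2/\sqrt{f_0})$. With $B=B_1+B_2$ we obtain

$$
\dot X-v=\dot B+O(\|h\|^2+f_0),\qquad |B|\le C\big(1+\|h\|/\sqrt{f_0}\big). \tag{S11}
$$

Insert Eq. (S11) into Eq. (S9) and integrate $f\dot B$ by parts. The boundary term at time $t$ is at most $C(f_0+\sqrt{f_0}\|h\|)$, and its dependence on $h$ is absorbed using Eq. (S8). Moreover, $|\dot fB|\le Cf_0(\|h\|^2+f_0)$. Therefore

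$$
\|h(t)\|^2+f_0\le C(d^2+f_0)+Cf_0\int_0^t(\|h\|^2+f_0)\,dt' .
$$

Gronwall's inequality gives $\|h\|^2+f_0\le C\Delta$. By continuity, the decomposition persists while $\Delta\le c$. Integrating Eq. (S11) gives Eq. (4). ∎

## II. From trial states to exact solitons

Theorems 2 and 3 use the same perturbation argument. Take a smooth, exponentially localized trial state $\hat q$, target values $N$ and $P$, and an action $\hat S$ with trial multipliers $\hat v,\hat\mu$. Define the constraints

$$
\mathcal C(q)=\big(N(q)-N,\;P(q)-P,\;\langle q-\hat q,\hat q'\rangle,\;\langle q-\hat q,\mathcal R\hat q\rangle\big).
$$

In both applications, $\hat q'$ and $\mathcal R\hat q$ have uniformly bounded Sobolev norms and a uniformly invertible Gram matrix.

**Lemma.** *Suppose that, in some coordinates and Hilbert norm, the following hold for a sufficiently large number $\mathcal K$.*

1. *Within distance $1/\mathcal K$ of $\hat q$, the first three derivatives of $\hat S$ and $\mathcal C$ are bounded by $\mathcal K$.*
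2. *The map $d\mathcal C(\hat q)$ has a right inverse of norm at most $\mathcal K$, and the Hessian of $\hat S$ is at least $1/\mathcal K$ on its kernel.*
3. *At $\hat q$, $\|d\hat S\|+|\mathcal C|\le\varrho$.*

*There is a fixed exponent $a$ such that, if $\varrho\le\mathcal K^{-2a}$, a locally unique stable soliton satisfies $\mathcal C=0$. Its $(q,v,\mu)$ lie within $\mathcal K^a\varrho$ of the trial values.*

*Proof.* Consider the Lagrange equations for the four constraints. Split the space into $\ker d\mathcal C$ and the range of the right inverse. Conditions 1 and 2 show that the linearized equations have an inverse bounded by a fixed power of $\mathcal K$. The contraction mapping theorem gives a locally unique solution with the stated bound, and the constrained Hessian stays positive there.

The solution is smooth in $x$. Testing its equation with $q'$ and $\mathcal Rq$, and using the invariance of $E$, $N$ and $P$, shows that the last two multipliers vanish. It is therefore a soliton. Since $q'$ and $\mathcal Rq$ are null vectors of $L$, positivity on $\ker d\mathcal C$ is equivalent to stability. ∎

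If the trial family is smooth or periodic in $P$, so is the exact family, by the implicit function theorem and uniqueness.

## III. Solitons close to the demixing transition

We prove Theorem 2. Use $\sqrt\epsilon\,x$ as the coordinate, rescale $j$, $\mu$ and $S$ accordingly, and write $v=2\sqrt\epsilon\,k$. In the variables $\mathbf M$, $j$ and $\eta=n_1+bn_2-1$, the action is

$$
S=S_0(\mathbf M,j,\eta)+\frac1{2\epsilon}\int\eta^2dx,\qquad S_0=\int\big(|\Psi'|^2+n_1n_2\big)dx-2kP-\mu\nu . \tag{S12}
$$

The functional $S_0$ is smooth and independent of $\epsilon$. We first study the limiting problem, in which $S_0$ is restricted to $\eta=0$.

### Profiles and Hessian

Put $y=n_1$, $n_2=(1-y)/b$ and $\phi_i=\arg\psi_i$. For $0<y<1$, completing the squares gives

$$
S_0=\int\Big[\frac{Dy'^2}{4by(1-y)}+\frac{1-y}{by}\,(y^2-\mu y-k^2D)+y\Big(\phi_1'-k+\frac ky\Big)^2+n_2(\phi_2'-k)^2\Big]dx . \tag{S13}
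$$

Let $\mu<1-k^2$ and $(\mu,k)\neq(0,0)$. Factor $y^2-\mu y-k^2D=(y-r)(y+\tau)$, so that

$$r\tau=bk^2,\qquad \mu=r-\tau-(1-b)k^2,\qquad 0\le r<1,\quad\tau\ge0.$$

On a soliton both squares in Eq. (S13) vanish, and the first integral is

$$y'^2=4(1-y)^2(y-r)(y+\tau)/D .$$

The soliton is unique up to the symmetries, and $r$ is its minimum majority density. For $k\ge0$, the formulas $\nu=\int n_2\,dx$ and $P=k\int n_2D/y\,dx$ become Eq. (6). Also $\int j\,dx=k\int(n-1)\,dx=(1-b)\nu k$, which gives the phase drop quoted in the Letter.

We claim that the limiting Hessian has exactly one negative direction and that its kernel consists of the two symmetry modes. Its continuous spectrum is strictly positive because $1-\mu-k^2>0$.

For $r>0$, the first two terms of Eq. (S13) give a scalar Sturm-Liouville form in $\delta\sqrt{n_2}$. Its translation mode has one node, so it has exactly one negative eigenvalue. The two squares give nonnegative forms in independent variables, whose only null mode is the spin rotation.

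For $r=0$ we have $k=j=0$, and $\mathbf M$ runs monotonically once around a great circle through the poles. The Hessian splits into a positive term in $\delta j$ and two scalar Sturm-Liouville forms. The in-plane form has the nodeless translation mode and is nonnegative. The out-of-plane form has the rotation mode, proportional to $\psi_1\psi_2$. This mode has one node, so the form has exactly one negative eigenvalue. The claim follows.

By the implicit function theorem, the solitons depend smoothly on $(\mu,k)$ modulo the symmetries, including at $r=0$.

We now use the standard index argument [10]. On the plane spanned by $\partial_\mu q$ and $\frac12\partial_kq$, the Hessian has the matrix $\partial(\nu,P)/\partial(\mu,2k)$. The complement of this plane with respect to the Hessian is the space $\delta\nu=\delta P=0$. If the determinant is negative, the plane is nondegenerate and contains the only negative direction. The limiting soliton is then stable.

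### Sign of the determinant

For $l=0,1$ define

$$
U_l=-\,\mathrm{f.p.}\!\int_r^1\frac{\mathcal FD^l}{y-r}\,dy,\qquad V_l=\int_r^1\frac{\mathcal FD^l}{y+\tau}\,dy>0,
$$

where f.p. is the Hadamard finite part. Differentiating Eq. (6) gives

$$
\partial_r\nu=-\frac{U_0}{2b},\quad \partial_\tau\nu=-\frac{V_0}{2b},\quad \partial_rP=-\frac{kU_1}{2br},\quad \partial_\tau P=\frac{kV_1}{2b\tau}. \tag{S14}
$$

Since $\det\partial(\mu,k)/\partial(r,\tau)=k(r+\tau)/(2r\tau)$, we find

$$
\det\frac{\partial(\nu,P)}{\partial(\mu,k)}=-\frac{rU_0V_1+\tau U_1V_0}{2b^2(r+\tau)} . \tag{S15}
$$

This extends by continuity to $r=0$ and to $\tau=0$. Stability therefore holds whenever $U_0,U_1>0$.

Set $\alpha=1/D(r)-1$ and $\beta=(1-r)/(r+\tau)>0$. The substitution $y=r+(1-r)z$ gives

$$
U_l=\frac{D(r)^{l+1/2}}{\sqrt{(1-r)(r+\tau)}}\left\{2-\int_0^1\Big[\frac{(1+\alpha z)^{l+1/2}}{\sqrt{1+\beta z}}-1\Big]\frac{dz}{z^{3/2}}\right\}. \tag{S16}
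$$

Let $\Lambda(\alpha)$ be the expression in braces for $l=1$ and $\beta=0$. It is strictly decreasing, equals 2 at $\alpha=0$, and tends to $-\infty$. It thus has a single zero $\alpha_c>0$. Integration by parts gives

$$\Lambda(1/b-1)=b^{-3/2}\,[\,2-3(1-b)K\,].$$

For $b<1$ one has $K=1+b\,\mathrm{artanh}\sqrt{1-b}\,/\sqrt{1-b}$. Hence $\alpha_c=1/b_c-1$, with $b_c$ given by Eq. (7).

If $D(r)\ge b_c$, then $(1+\alpha z)^{l+1/2}\le(1+\alpha_cz)^{3/2}$ for both values of $l$. Since $\beta>0$, we conclude that

$$
D(r)\ge b_c\quad\Longrightarrow\quad U_0>0,\quad U_1>0 . \tag{S17}
$$

*The case $b\ge b_c$.* Equation (S17) applies for all $r$. The function $\nu$ decreases strictly in $r$ and $\tau$. It diverges at the origin and tends to zero as $r\to1$ or $\tau\to\infty$. Each level set is therefore an arc from a point $(r_0,0)$ to a point $(0,\tau_0)$. By Eq. (S14), $P$ increases strictly along it, starting from 0. The substitution $y=rz$ gives

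$$
P=b^{-3/2}\int_1^{1/r}D(rz)^{3/2}\sqrt{\frac{\tau}{rz+\tau}}\;\frac{dz}{z\sqrt{z-1}}, \tag{S18}
$$

so $P\to\pi$ as $r\to0$. The arc and its image under $k\to-k$ form a closed curve of stable solitons. Since the determinant (S15) does not vanish, this curve is smoothly parametrized by $P$ modulo $2\pi$.

At $P=0$, Eq. (6) gives $dP/dk\sim\nu$ as $\nu\to0$. At $P=\pi$, Eq. (S14) gives $dP/dk=-U_1/b$. In the same limit $\tau_0\to\infty$, with $U_1\sqrt{\tau_0}\to2-3(1-b)K$ and $b\nu\sqrt{\tau_0}\to K$. This proves Eq. (9).

*The case $b<b_c$.* Define $r_c\in(0,1)$ by $D(r_c)=b_c$. For small $\nu$, the same argument gives a stable arc from $(r_0,0)$ to $(r_c,\tau_c)$, along which $P$ increases from 0 to a value $P_1$. As $\nu\to0$ we have $\tau_c\to\infty$. Thus $P_1\to P_\infty(r_c)$, where $P_\infty(r)$ is Eq. (S18) at $\tau=\infty$.

Now $P_\infty(0^+)=\pi$. By Eqs. (S14) and (S16), $dP_\infty/dr$ has the sign of $-\Lambda(\alpha)$, which is positive for $0<r<r_c$. Hence $P_1>\pi$ for small $\nu$.

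### Return to finite $\epsilon$

Use coordinates $(\mathbf m,\delta j,\eta)$ around a limiting soliton $\mathbf M_P$, where $\mathbf m\perp\mathbf M_P$ and $\mathbf M=(\mathbf M_P+\mathbf m)/|\mathbf M_P+\mathbf m|$. Take the norm

$$\|h\|_\epsilon^2=\|\mathbf m\|_{H^1}^2+\|\delta j\|_{L^2}^2+\|\eta\|_{H^1}^2+\epsilon^{-1}\|\eta\|_{L^2}^2 .$$

At the limiting soliton, $\delta S_0/\delta\eta$ is a smooth, exponentially decaying function $G$. As trial state, keep $\mathbf M$ and $j$ and set $\hat\eta=-\epsilon G$. Condition 3 of the Lemma holds with $\varrho=O(\epsilon)$. Condition 1 holds uniformly in $\epsilon$, because the singular term in Eq. (S12) is exactly quadratic. The two parameter derivatives and the two symmetry modes give a uniformly bounded right inverse of $d\mathcal C$.

It remains to bound from below the quadratic part $Q_\epsilon$ of the action. At the uniform background, with $\zeta=(m_1+im_2)/2$, its integrand is

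$$
|\zeta'-ik\zeta|^2+(1-\mu-k^2)|\zeta|^2+\tfrac14\eta'^2+(\delta j-k\eta)^2+\Big(\frac1{2\epsilon}-k^2\Big)\eta^2 .
$$

This is positive definite. At every $x$, the part quadratic in $(\mathbf m',\eta',\delta j)$ is also positive definite, by Eq. (3). Hence there is an $x_0$ such that, for all small $\epsilon$,

$$
Q_\epsilon(h)\ge c\|h\|_\epsilon^2-C\int_{|x|<x_0}(|\mathbf m|^2+\eta^2)\,dx . \tag{S19}
$$

Suppose that uniform positivity on $\ker d\mathcal C$ fails. Then there are $\epsilon_i\to0$ and constrained $h_i$ with $\|h_i\|_{\epsilon_i}=1$ and $\limsup Q_{\epsilon_i}(h_i)\le0$. Along a subsequence, the momenta converge and $h_i$ converges weakly to some $h_*$. This limit has $\eta=0$ and satisfies the limiting constraints. Weak convergence, Eq. (S19) and the local compactness of $H^1$ in $L^2$ give

$$
Q_{\epsilon_i}(h_i)=Q_0(h_*)+Q_{\epsilon_i}(h_i-h_*)+o(1)\ge Q_0(h_*)+c\|h_i-h_*\|_{\epsilon_i}^2+o(1),
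$$

where $Q_0$ is the limiting form. Its positivity forces $h_*=0$ and then $\|h_i\|_{\epsilon_i}\to0$, a contradiction.

The Lemma thus applies with $\mathcal K$ independent of $\epsilon$ and $P$. It gives the cycle in (a), the branch in (b), and Eq. (8).

Finally, complex conjugation reverses $P$ and $v$ and fixes the soliton at $P=0$, which is therefore at rest. Stable solitons continue uniquely in $P$, up to the symmetries. On a cycle through this soliton, $v$ would be odd and $2\pi$-periodic, so that $v(\pi)=0$. In case (b) we have $v(\pi)>0$, and no such cycle exists. ∎

## IV. Large spin domains

### A single wall

To prove Theorem 3 we first perturb the wall $(u,w)$ by $\delta\psi_i=\xi_i+i\zeta_i$. The quadratic part of the energy is

$$
Q=\int\Big\{\sum_i\big(|\delta\psi_i'|^2+W_i|\delta\psi_i|^2\big)+2\big[u^2\xi_1^2+2(b+\epsilon)uw\,\xi_1\xi_2+b^2w^2\xi_2^2\big]\Big\}dy . \tag{S20}
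$$

Both end states are nondegenerate minima of $W(u^2,w^2)$. The wall therefore converges exponentially, and the $\xi$ part of $Q$ has strictly positive continuous spectrum. This part is nonnegative because the wall minimizes the energy.

Its off-diagonal coefficient is positive. After the change $\xi_2\to-\xi_2$, the Perron-Frobenius theorem shows that the zero mode $(u',w')$ is simple and that $u'>0>w'$ (see also Ref. [13]). The $\xi$ part thus controls $\|\xi\|_{H^1}^2$ when $\xi_1(0)=0$.

Since $W_1=u''/u$, the $\zeta_1$ part is $\int g^2dy$, where $g=u(\zeta_1/u)'$. If $\zeta_1(0)=0$, then

$$\zeta_1(y)=\int_0^y\frac{u(y)}{u(y')}\,g(y')\,dy'.$$

For $y<0$ the kernel is at most $Ce^{-\kappa|y-y'|}$. For $y>0$ it is bounded, and $u'/u$ decays exponentially. It follows that

$$\int g^2dy\ge c\Big(\int\zeta_1'^2dy+\int_{y<0}\zeta_1^2dy\Big).$$

### Two walls

Let $\ell=bN/2$. Using smooth cutoffs, choose even functions $(\hat u,\hat w)$ equal to $(u,w)(|x|-\ell)$ for $|x|\ge\ell/2$ and to $(0,b^{-1/2})$ for $|x|\le\ell/4$. Take

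$$\hat\Psi=\big(\hat u\,e^{-iP\mathbb 1_{x>0}},\;\hat w\big),\qquad\hat v=\hat\mu=0 .$$

This trial state is smooth and $2\pi$-periodic in $P$. It has momentum $P$ and number $N+O(e^{-c\ell})$. It solves the stationary equations up to an error $O(e^{-c\ell})$ supported in $\ell/4\le|x|\le\ell/2$. Thus $\varrho=O(e^{-c\ell})$, and the derivatives in condition 1 of the Lemma grow at most as a power of $\ell$.

By Eq. (S1), every $h$ comes from a variation $\delta\Psi$. Define $\xi_i$ and $\zeta_i$ after removing the phase of $\hat\psi_1$ on each half-line, and fix the global phase by $\zeta_2(0)=0$. Then $\|h\|\le C\|\delta\Psi\|_*$, where

$$
\|\delta\Psi\|_*^2=\int\big(|\delta\Psi'|^2+\xi_1^2+|\delta\psi_2|^2\big)dx+\int_{|x|<\ell}\zeta_1^2\,dx .
$$

The Hessians in the variables $q$ and $\Psi$ differ by a term proportional to the error in the stationary equations. It therefore suffices to bound the form (S20) for $(\hat u,\hat w)$.

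Let $Z_\pm$ be the infinitesimal outward displacements of the two walls, and let $Y_\pm=(i\hat\psi_1\mathbb 1_{\pm x>0},0)$. These four modes have $*$-norms of order one and are null vectors of $Q$ up to $O(e^{-c\ell})$. Decompose

$$
\delta\Psi=\delta\tilde\Psi+\sum_\pm(a_\pm Z_\pm+\theta_\pm Y_\pm),\qquad \delta\tilde\psi_1(\pm\ell)=0 .
$$

For the components $(\delta\tilde\psi_1,\tilde\xi_2)$, use a partition of unity $\chi_+^2+\chi_-^2=1$ that varies only in $|x|<\ell/2$. The single-wall bounds apply to each piece. The localization error is $O(\ell^{-2})$ times the squared $*$-norm of these components. Their contribution to $Q$ therefore controls that squared norm, uniformly in $\ell$.

The remaining component contributes

$$\int\hat w^2\big[(\zeta_2/\hat w)'\big]^2dx+O(e^{-c\ell})\|\zeta_2\|_{L^2}^2 .$$

Here $\hat w$ is of order one for $|x|<\ell$ and decays exponentially outside. Integrating from $\zeta_2(0)=0$ as above bounds this contribution from below by $c\ell^{-2}\|\zeta_2\|_{H^1}^2$. Thus $Q(\delta\tilde\Psi)\ge c\ell^{-2}\|\delta\tilde\Psi\|_*^2$.

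The four linearized constraints have norm $O(\sqrt\ell)$. On the four modes they reduce, up to exponentially small terms, to fixed nonzero multiples of

$$a_++a_-,\qquad\theta_+-\theta_-,\qquad a_+-a_-,\qquad\theta_++\theta_- .$$

This gives a bounded right inverse of $d\mathcal C$. It also shows that $|a_\pm|+|\theta_\pm|\le C\sqrt\ell\,\|\delta\tilde\Psi\|_*$ on $\ker d\mathcal C$. Hence $Q\ge c\ell^{-3}\|\delta\Psi\|_*^2$ there.

The Lemma applies with $\mathcal K$ a power of $\ell$. It gives a stable cycle within $O(e^{-c\ell})$ of the trial family, with $v,\mu=O(e^{-c\ell})$.

### Critical current

For the exact soliton, put $k=v/2$ and $\varphi=e^{-ikx}\psi_1$. Then

$$\varphi''=(W_1-k^2)\varphi,\qquad \mathrm{Im}(\bar\varphi\varphi')=-k,$$

where the constant is evaluated at infinity. Let $\mathcal Y$ be the real solution of the same linear equation with $\mathcal Y(-\ell)=0$ and $\mathcal Y'(-\ell)=1$. Comparing initial data gives

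$$\mathrm{Im}[\bar\varphi(-\ell)\varphi(x)]=-k\,\mathcal Y(x).$$

By Eq. (S1), $\Psi$ is exponentially close to $\hat\Psi$ on $[-\ell,\ell]$, up to a constant phase. Therefore

$$
k\,\mathcal Y(\ell)=u(0)^2\,[\sin P+O(e^{-c\ell})]. \tag{S21}
$$

To find $\mathcal Y(\ell)$, introduce

$$\Upsilon(x)=u(x-\ell)+u(-x-\ell),\qquad H(x)=\int_{-\ell}^x\Upsilon^{-2}dx' .$$

On $[-\ell,\ell]$, the function $\Upsilon$ is comparable to $e^{-\kappa(\ell-|x|)}$. The difference $\delta W=W_1-k^2-\Upsilon''/\Upsilon$ is $O(e^{-c\ell})$. Indeed, for $|x|<\ell/2$ both $W_1$ and $\Upsilon''/\Upsilon$ are exponentially close to $\kappa^2$. Elsewhere, both are exponentially close to the potential of the nearer wall.

By variation of constants, the ratio $R=\mathcal Y/[\Upsilon(-\ell)\Upsilon H]$ satisfies

$$
R(x)=1+\int_{-\ell}^x\Upsilon(x')^2\,\frac{H(x')\,[H(x)-H(x')]}{H(x)}\,\delta W(x')\,R(x')\,dx' .
$$

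The factor multiplying $\delta W\,R$ is at most $\Upsilon(x')^2\min\{H(x'),H(\ell)-H(x')\}\le C$. Hence $R=1+O(e^{-c\ell})$.

The integral $H(\ell)$ is dominated by $|x|<\ell/2$, where $\Upsilon=2Ae^{-\kappa\ell}\cosh(\kappa x)\,[1+O(e^{-c\ell})]$. Consequently

$$
\mathcal Y(\ell)=\frac{u(0)^2\,e^{2\kappa\ell}}{2\kappa A^2}\,[1+O(e^{-c\ell})].
$$

Substituting this into Eq. (S21), with $v=2k$ and $2\ell=bN$, gives Eq. (10). ∎
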